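\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\Typ}{\operatorname{Typ}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Projective modules over Kumjian--Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

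\begin{abstract}
We determine all finitely generated projective modules over the Kumjian--Pask algebra of a higher-rank graph.

For every row-finite $k$-graph $\Lambda$ without sources and every principal ideal domain $R$, we prove that $\V(\KP_R(\Lambda))$ is the $k$-graph monoid $M_\Lambda$. For $k=1$ and $R$ a field this is the theorem of Ara, Moreno and Pardo, and for $\Lambda=\NN^k$ it is Swan's form of the Quillen--Suslin theorem. No simplicity or aperiodicity is assumed, and $\Lambda$ may have infinitely many vertices.

More generally, we identify the $\V$-monoid of a Steinberg algebra with the type monoid of its groupoid whenever the groupoid has a $\ZZ^k$-valued cocycle with AF kernel. We also show that a unital Kumjian--Pask algebra of rank at least two is never a Bergman algebra, so that the method used in rank one is unavailable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}

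Much of the structure theory of Leavitt path algebras rests on one computation. For a ring $A$, let $\V(A)$ be the monoid of isomorphism classes of finitely generated projective $A$-modules. Ara, Moreno and Pardo \cite{AMP} proved that, for a row-finite graph $E$ and a field $\mathsf F$, the monoid $\V(L_{\mathsf F}(E))$ is generated by the vertices of $E$, subject only to the Cuntz--Krieger relations. Their proof realises $L_{\mathsf F}(E)$ through the universal constructions of Bergman \cite{Bergman}. The extensions to separated graphs and to the associated groupoids \cite{AG,AE,ABPS} depend on the same machinery.

The higher-rank graphs of Kumjian and Pask \cite{KP} give a much larger class of algebras $\KP_R(\Lambda)$, introduced in \cite{Pino}. It contains Laurent polynomial rings in several variables and is closed under tensor products. Over a field, the \emph{graded} projective modules were determined by Ara, Hazrat, Li and Sims \cite{AHLS}. They form the talented monoid $T_\Lambda$ of Hazrat, Mukherjee, Pask and Sardar \cite{HMPS1}, who also studied its ungraded companion, the \emph{$k$-graph monoid}
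\[
M_\Lambda:=\Big\langle\, v\in\Lambda^0\ \Big|\ v=\sum_{\lambda\in v\Lambda^{\mathbf n}}s(\lambda)\ \text{ for } v\in\Lambda^0,\ \mathbf n\in\NN^k\Big\rangle .
\]
The ungraded modules have been out of reach. In \cite[\S 2.3 and Problem 7.3]{HMPS2} the same authors point out the lack of a general description even of $K_0(\KP_{\mathsf F}(\Lambda))$, and ask which Kumjian--Pask algebras are accessible to Bergman's method. The underlying question is the following.

\begin{ques}
What are the finitely generated projective modules over $\KP_R(\Lambda)$, and when are two of them isomorphic?
\end{ques}

Since $\KP_R(\NN^k)=R[t_1^{\pm1},\dots,t_k^{\pm1}]$, the simplest $k$-graph already poses Serre's problem for Laurent polynomials, which Swan \cite{Swan} solved following Quillen and Suslin. We answer the question completely.

\begin{thm}\label{th KP}
Let $\Lambda$ be a row-finite $k$-graph without sources and $R$ a principal ideal domain. Then $v\mapsto[p_v]$ defines a monoid isomorphism
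\[M_\Lambda\longrightarrow \V(\KP_R(\Lambda)).\]
\end{thm}

Thus every finitely generated projective module is a direct sum of vertex modules, and the isomorphism relation between such sums is generated by the Cuntz--Krieger relations. The talented monoid does not determine the graded algebra, either in higher rank \cite[Example 7.1]{HMPS2} or in rank one \cite{BD}. Theorem \ref{th KP} shows that it does determine the whole nonstable $K_0$-theory.

We deduce the theorem from a result about the Steinberg algebra $A_R(\G)$ and the type monoid $\Typ(\G)$ of an ample groupoid.

\begin{thm}\label{th main}
Let $\G$ be a second countable Hausdorff ample groupoid which admits a continuous cocycle $\G\to\ZZ^k$ with AF kernel, and let $R$ be a principal ideal domain. Then the natural map
\[\iota:\Typ(\G)\longrightarrow \V(A_R(\G))\]
is an isomorphism.
\end{thm}

This covers every action of $\NN^k$ by local homeomorphisms of the Cantor set, free or not and minimal or not. In particular, it covers the complex group algebras of the lamplighter groups $\ZZ_2\wr\ZZ^k$.

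The proof starts from the stable statement that $\iota$ becomes an isomorphism after group completion. This is a routine consequence of known cases of the Farrell--Jones conjecture, and we claim no novelty for it; see \cite{CL} for related work on the $K$-groups of Steinberg algebras. It gives, for each projective module $P$, a relation $P\oplus E\cong D$, where $D$ and $E$ come from compact open sets of units. The difficulty is to remove $E$. The algebras are in general neither noetherian nor exchange rings, and their stable rank can be infinite, so the usual cancellation theorems do not apply.

Our main step, Proposition \ref{pro straightening}, shrinks $E$ until it is small for all invariant measures at once. Near a F{\o}lner subset of an orbit, the split embedding $E\to D$ is a matrix over the group ring of an isotropy group. We reduce that matrix by elementary operations and spread these operations over an almost invariant neighbourhood. A comparison result, together with Swan's theorem for the isotropy groups, then shows that what remains of $E$ can be found inside $P$ itself.

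The division into an approximation in measure and a comparison statement is borrowed from the theory of almost finiteness \cite{KS,KN}. Strong comparison theorems have recently been obtained in \cite{GHK,GL,ET,LMW}, mostly under a minimality hypothesis. We need only a weak form of comparison, but for non-minimal groupoids, and we prove it directly. The manipulations with refinement monoids follow the pattern of \cite{AGOP,Wehrung}.

Here is a guide to the sections. In \S\ref{sec basics} we fix notation and state the commutative algebra that we quote. The stable statement is in \S\ref{sec stable}, comparison is in \S\ref{sec comparison}, and the main step is in \S\ref{sec straightening}. Theorems \ref{th KP} and \ref{th main} are proved in \S\ref{sec V}. In \S\ref{sec consequences} we draw consequences and answer \cite[Problem 7.3]{HMPS2} for finite vertex sets. Some open problems are listed in \S\ref{sec future}.

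\section{Basic concepts}\label{sec basics}

Throughout, $R$ is a principal ideal domain, possibly a field. In a commutative monoid we write $a\le b$ if $b=a+a'$ for some $a'$, and $a\propto b$ if $a\le nb$ for some $n\in\NN$.

\subsection{Type monoids and Steinberg algebras}\label{ssec type}

All groupoids are ample, Hausdorff and second countable. A \emph{bisection} is always compact and open, so there are countably many bisections. For $K\subseteq\G$ and $Y\subseteq\G^{(0)}$, the product $KY$ is the set of arrows in $K$ with source in $Y$, and we put
\[K\cdot Y:=r(KY),\qquad K|_Y:=YKY.\]
So for a bisection $U$ and $x\in s(U)$, $Ux$ is an arrow and $U\cdot x$ is its range. We call $K$ \emph{symmetric} if $K=K^{-1}$. The symbol $C_c$ refers to locally constant functions of compact support. We write $s_*$ and $r_*$ for summation along the fibres of $s$ and $r$, and $\partial:=r_*-s_*$.

The \emph{type monoid} $\Typ(\G)$ is the quotient of $C_c(\G^{(0)},\NN)$ in which $[f]=[f']$ if and only if $f=s_*h$ and $f'=r_*h$ for some $h\in C_c(\G,\NN)$. We abbreviate $[1_Y]$ to $[Y]$. This is a refinement monoid (see \cite{RS,Wehrung,ABPS}), and its group completion is
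\[H_0(\G)=C_c(\G^{(0)},\ZZ)/\partial C_c(\G,\ZZ).\]
For $a=[f]$ and an orbit $\omega$, the count $|a|_\omega:=\sum_{x\in\omega}f(x)\in\NN\cup\{\infty\}$ depends only on $a$. The union of the orbits with $|a|_\omega\ge n$ is open for each $n$. For $n=1$ we denote it by $\sat(a)$.

The \emph{Steinberg algebra} $A=A_R(\G)$ is $C_c(\G,R)$ under convolution. We regard $\V(A)$ as the monoid of equivalence classes of idempotents in $M_\infty(A)$, and define $\iota[Y]:=[1_Y]$. For idempotents $p$ and $q$, we have $[q]\le[p]$ if and only if $q=wpu$ for some $w,u$.

For a unit $x$, let $\G_x=s^{-1}(x)$ and let $\G_x^x$ be the isotropy group. The free $R$-module $R[\G_x]$, with basis $(\delta_\gamma)_{\gamma\in\G_x}$, is an $A$--$R[\G^x_x]$-bimodule under convolution, and $u\delta_x$ is the restriction of $u\in A$ to $\G_x$. It is free over $R[\G_x^x]$: a basis is obtained by choosing one arrow for each point of the orbit. We have
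\begin{equation}\label{eq support}
a\propto b\iff \iota(a)\propto\iota(b)\iff \sat(a)\subseteq\sat(b).
\end{equation}
Indeed, $x\notin\sat(b)$ exactly when the idempotents representing $\iota(b)$ act as zero in the representation $R[\G_x]$. So the second condition implies the third, and the third implies the first by compactness.

Let $\G^s$ be the product of $\G$ with the full equivalence relation on $\NN$. Then $A_R(\G^s)=M_\infty(A)$, and replacing $\G$ by $\G^s$ does not change $\Typ$, $\V$ or $\iota$. In $\G^s$, any finite list of types is represented by disjoint compact open sets, and $[Y]=[Y']$ if and only if some bisection has source $Y$ and range $Y'$. For a compact open set $X$ of units of $\G^s$ we use the standard identifications
\[
\Typ(\G^s|_X)=\{a: a\propto[X]\},\qquad \V(A_R(\G^s|_X))=\{P:P\propto\iota[X]\}.
\]

When $\G^{(0)}$ is compact, $\mathcal M(\G)$ is the set of Borel probability measures $\mu$ on $\G^{(0)}$ with $\mu(s(U))=\mu(r(U))$ for all bisections $U$. It is weak$^*$ compact and may be empty. Integration defines $\mu(a)$ for $a\in\Typ(\G)$. We put
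\[\|a\|:=\sup\{\mu(a):\mu\in\mathcal M(\G)\},\qquad\text{with }\sup\emptyset:=0.\]

The next two lemmas are standard greedy constructions.

\begin{lem}\label{lem meet}
If $a\propto b$ in $\Typ(\G)$, then there is $d$ with $d\le a$, $d\le b$ and $\sat(d)=\sat(a)$.
\end{lem}
\begin{proof}
Write $a=[Y]$ and $b=[Y']$ in $\G^s$. Choose bisections $U_1,\dots,U_n$ with $\bigcup s(U_i)=Y$ and $r(U_i)\subseteq Y'$. Put $V_0=\emptyset$ and
\[V_i=V_{i-1}\cup\{\gamma\in U_i: s(\gamma)\notin s(V_{i-1}),\ r(\gamma)\notin r(V_{i-1})\}.\]
Then $V_n$ is a bisection. If $y\in s(U_i)$, then $y\in s(V_n)$ or $U_i\cdot y\in r(V_n)$. Take $d=[s(V_n)]$.
\end{proof}

\begin{lem}\label{lem clusters}
Suppose that $X=\G^{(0)}$ is compact, that $K\supseteq X$ is symmetric, compact and open, and that $|K\cdot x|\ge N$ for all $x$ in a compact set $O\subseteq X$. Then there is a clopen set $E$ with $N[E]\le[X]$ and $O\subseteq K^2\cdot E$.
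\end{lem}
\begin{proof}
Cover $O$ by clopen sets $Y_1,\dots,Y_n$ such that, for each $i$, there are bisections $U_{i1},\dots,U_{iN}\subseteq K$ with source $Y_i$ and disjoint ranges, where $U_{i1}=Y_i$. Recursively, let $E_i$ be the set of $y\in Y_i$ such that no $U_{ij}\cdot y$ lies in a set $U_{i'j'}\cdot E_{i'}$ with $i'<i$. The clopen sets $U_{ij}\cdot E_i$ are pairwise disjoint, so $E=\bigsqcup E_i$ satisfies $N[E]\le[X]$. By construction $Y_i\subseteq K^2\cdot E$.
\end{proof}

\subsection{AF-by-\texorpdfstring{$\ZZ^k$}{Zk} groupoids}

A groupoid is \emph{AF} if it is principal and each of its compact subsets lies in a compact open subgroupoid. A compact principal groupoid is a finite disjoint union of products of a compact space with the full equivalence relation on a finite set (see \cite{GPS}). Taking direct limits, we obtain the following familiar properties of an AF groupoid $\HH$.
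\begin{itemize}
\item $\Typ(\HH)$ embeds in $H_0(\HH)$ as an \emph{unperforated} cone: if $nx\in\Typ(\HH)$ for some $n\ge1$, then $x\in\Typ(\HH)$.
\item $A_R(\HH)$ is a directed union of finite products of matrix algebras over $R$, and $\iota$ induces an isomorphism $H_0(\HH)\cong K_0(A_R(\HH))$.
\end{itemize}

\begin{dfn}
An \emph{AF-by-$\ZZ^k$ groupoid} is a groupoid $\G$ with a continuous cocycle $c:\G\to\ZZ^k$ such that $\ker c:=c^{-1}(0)$ is AF. We call $c(\gamma)$ the \emph{degree} of $\gamma$.
\end{dfn}

The property passes to open subgroupoids and to $\G^s$. Since $\ker c$ is principal, an arrow is determined by its source, range and degree. In particular, every isotropy group embeds in $\ZZ^k$.

The \emph{skew product} $\overline\G$ is $\G\times\ZZ^k$ with $s(\gamma,n)=(s(\gamma),n)$ and $r(\gamma,n)=(r(\gamma),n+c(\gamma))$.

\begin{lem}\label{lem skew}
If $\G$ is AF-by-$\ZZ^k$, then $\overline\G$ is AF.
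\end{lem}
\begin{proof}
The groupoid $\overline\G$ is principal, its restriction to each $\G^{(0)}\times\{n\}$ is a copy of $\ker c$, and a compact subset involves only finitely many $n$. By induction it suffices to show that a principal groupoid $\HH$ is AF if $\HH^{(0)}=X_1\sqcup X_2$, with $X_i$ clopen and $\HH|_{X_i}$ AF.

Let $L\subseteq\HH$ be symmetric, compact and open, with $s(L)\subseteq L$. Choose compact open subgroupoids $\HH_2\subseteq\HH|_{X_2}$ containing $L|_{X_2}$, and $\HH_1\subseteq\HH|_{X_1}$ containing $(L\cup L\HH_2L)|_{X_1}$. Cutting a product of elements of $L$ at its visits to $X_1$, we see that it lies in the compact set
\[\HH_2\cup(L\cup\HH_2L)\,\HH_1\,(L\cup L\HH_2).\]
So the source fibres of the subgroupoid generated by $L$ have size at most some $n$. That subgroupoid therefore equals $L^n$, which is compact and open.
\end{proof}

\subsection{Higher-rank graphs and Kumjian--Pask algebras}

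A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each path of degree $\mathbf m+\mathbf n$ factors uniquely into paths of degrees $\mathbf m$ and $\mathbf n$. We write $v\Lambda^{\mathbf n}$ for the set of paths of degree $\mathbf n$ with range $v$. The $k$-graph is \emph{row-finite without sources} if all these sets are finite and nonempty, and we always assume this.

The infinite path space $\Lambda^\infty$ carries shifts $\sigma^{\mathbf n}$ and has a basis of nonempty compact open cylinders $Z(\lambda)$. The path groupoid of \cite{KP} is
\[\G_\Lambda=\{(x,\mathbf m-\mathbf n,y):\sigma^{\mathbf m}x=\sigma^{\mathbf n}y\},\]
with basic bisections $Z(\lambda,\nu)=\{(\lambda z,d(\lambda)-d(\nu),\nu z)\}$ for $s(\lambda)=s(\nu)$. By \cite[Proposition 5.4]{CP}, $\KP_R(\Lambda)\cong A_R(\G_\Lambda)$, with $p_v\mapsto 1_{Z(v)}$. The reader may take this as the definition of $\KP_R(\Lambda)$. The following is well known (compare \cite{RS,FKPS,HMPS1}).

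\begin{lem}\label{lem path groupoid}
The groupoid $\G_\Lambda$ is AF-by-$\ZZ^k$, and $v\mapsto[Z(v)]$ defines an isomorphism $M_\Lambda\cong\Typ(\G_\Lambda)$.
\end{lem}
\begin{proof}
Put $c(x,\mathbf n,y)=\mathbf n$. Then $\ker c$ is the directed union of the compact open principal groupoids $\{(x,0,y):x,y\in O,\ \sigma^{\mathbf n}x=\sigma^{\mathbf n}y\}$, where $O$ is compact and open.

The map is well defined because $Z(v)=\bigsqcup_{\lambda\in v\Lambda^{\mathbf n}}Z(\lambda)$ and $[Z(\lambda)]=[Z(s(\lambda))]$. Conversely, for large $\mathbf n$, a function $f\in C_c(\Lambda^\infty,\NN)$ is uniquely of the form $\sum_{d(\lambda)=\mathbf n}f_\lambda1_{Z(\lambda)}$. The element $\sum f_\lambda s(\lambda)$ of $M_\Lambda$ is independent of $\mathbf n$ and additive in $f$. It is the same for $s_*h$ and $r_*h$, since every $h\in C_c(\G_\Lambda,\NN)$ is a sum of functions $1_{Z(\lambda,\nu)}$. This gives the inverse map.
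\end{proof}

\subsection{Modules over Laurent polynomial rings}

Let $H$ be a subgroup of $\ZZ^k$, and write the elements of $R[H]$ as $\sum\lambda_ht^h$. This is a noetherian domain of Krull dimension at most $k+1$. We quote two classical results.
\begin{itemize}
\item[(L1)] Every projective $R[H]$-module is free. This is due to Swan \cite{Swan} for finitely generated modules, and to Bass \cite{Bass63} for the others.
\item[(L2)] For $n\ge k+3$, the elementary group $E_n(R[H])$ acts transitively on unimodular columns of length $n$ \cite{Bass64}.
\end{itemize}

\begin{lem}\label{lem columns}
Let $M$ be a left invertible matrix over $R[H]$ with at least $k+2$ zero rows. By left multiplication with matrices $1+\lambda t^he_{jj'}$, where $\lambda\in R$ and $j\ne j'$, the columns of $M$ can be turned into distinct standard basis vectors.
\end{lem}
\begin{proof}
A left invertible matrix over a domain has at least as many nonzero rows as columns. So the number of rows exceeds the number of columns by at least $k+2$, and we argue by induction under this weaker hypothesis. By (L2) we may make the first column equal to $e_1$. Deleting the first row and column leaves a left invertible matrix, which we reduce by induction. Finally we clear the rest of the first row.
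\end{proof}

\section{Relationship between the Grothendieck group and homology}\label{sec stable}

Let $\Gamma=\ZZ^k$ act on a unital ring $S$. For each subgroup $C\le\Gamma$ there are assembly maps $H^C_n(EC;\mathbf K_S)\to K_n(S\rtimes C)$, $n\in\ZZ$. We use the following known results.
\begin{itemize}
\item[(K1)] If the assembly maps are bijective for all infinite cyclic $C\le\Gamma$, then they are bijective for $\Gamma$. This is the Farrell--Jones conjecture with coefficients \cite{BR} for $\ZZ^k$, combined with the transitivity principle; see \cite{BFL}, which extends \cite{Quinn}.
\item[(K2)] If all polynomial rings $S[t_1,\dots,t_n]$ are regular coherent, then the assembly maps are bijective for infinite cyclic $C$. Indeed, the twisted Nil-groups of $S$ vanish in all degrees (\cite{Waldhausen}, \cite[\S7]{ABC}), and the twisted Bass--Heller--Swan decomposition \cite{LS} applies.
\end{itemize}

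\begin{prop}\label{pro K0}
If $\G$ is AF-by-$\ZZ^k$, then $\iota$ induces an isomorphism $H_0(\G)\to K_0(A_R(\G))$.
\end{prop}
\begin{proof}
First let $S$ be a directed union of unital $R$-subalgebras which are finite products of matrix algebras over $R$. The inclusions between these are flat, since torsion-free $R$-modules are flat. Thus $S[t_1,\dots,t_n]$ is a directed union, along flat maps, of noetherian rings of finite global dimension, and so it is regular coherent. By (K1) and (K2), for any action of $\Gamma$ on $S$ there is a spectral sequence $H_p(\Gamma;K_q(S))\Rightarrow K_{p+q}(S\rtimes\Gamma)$. By continuity, $K_q(S)=0$ for $q<0$. Hence the inclusion of $S$ induces an isomorphism from the coinvariants $K_0(S)_\Gamma$ onto $K_0(S\rtimes\Gamma)$.

Now let $B=A_R(\overline\G)$, with $\Gamma$ acting by translation. By Lemma \ref{lem skew}, the previous paragraph applies to the unitisation $B\oplus R$, and it also applies to $R$. Split exactness of $K_0$ gives $K_0(B)_\Gamma\cong K_0(B\rtimes\Gamma)$. On the left, $K_0(B)=H_0(\overline\G)$, and taking coinvariants in the defining presentation gives $H_0(\overline\G)_\Gamma=H_0(\G)$. On the right, $B\rtimes\Gamma$ is the ring of finitely supported $\Gamma\times\Gamma$ matrices over $A_R(\G)$, by the map
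\[1_{U\times\{n\}}\,t^g\longmapsto 1_U\,e_{n+h,\,n-g}\qquad(U\text{ a bisection of constant degree }h).\]
The resulting isomorphism $H_0(\G)\to K_0(A_R(\G))$ sends $[Y]$ to $[1_Y]$.
\end{proof}

\section{Comparison of small types}\label{sec comparison}

In this section $\G$ is AF-by-$\ZZ^k$. We show that a type which is small for all invariant measures lies below a given full type. The idea is that passing to a set of units of density $1/N$ multiplies degrees by $O(N)$, while the number of generators needed at each unit, modulo $\ker c$, is only logarithmic in the degree.

\begin{lem}\label{lem generators}
Let $K\subseteq\G$ be compact and open, with $|c(\gamma)|_\infty<2^\ell$ for all $\gamma\in K$. There is a compact open set $L$, with $|Lx|\le4^k\ell$ for every unit $x$, such that $K$ lies in the subgroupoid generated by $L\cup\ker c$.
\end{lem}
\begin{proof}
For $\ell=0$ take $L=\emptyset$. For $\ell\ge1$, divide $[-2^\ell,2^\ell)^k\cap\ZZ^k$ into $4^k$ cubes $Q$, each with $2^{\ell-1}$ points on a side. Put $K_Q=K\cap c^{-1}(Q)$, and choose a compact open $L_Q\subseteq K_Q$ which $s$ maps bijectively onto $s(K_Q)$. Then $K_Q\subseteq(K_QL_Q^{-1})L_Q$, and the degrees in $K'=\bigcup_QK_QL_Q^{-1}$ have norm less than $2^{\ell-1}$. Apply the induction hypothesis to $K'$ and adjoin the sets $L_Q$.
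\end{proof}

\begin{lem}\label{lem rounding}
Suppose that $E=\G^{(0)}$ is compact and that $\G$ is generated by $L\cup\ker c$, where $L$ is symmetric, compact and open. Let $a\in C_c(E,\NN)$, and suppose that $s_*h=qa$ and $r_*h\le q1_E$ for some $q\ge1$ and $h\in C_c(\G,\NN)$. Then
\[[a]\le[E]+3[s_*1_L].\]
\end{lem}
\begin{proof}
For $x,y\in C_c(E,\ZZ)$, write $x\equiv y$ if they agree in $H_0(\ker c)$, and $x\preceq y$ if the class of $y-x$ lies in the unperforated cone $\Typ(\ker c)$. For $x\succeq0$, let $\langle x\rangle$ be the image of its class under $\Typ(\ker c)\to\Typ(\G)$. Put $w=s_*1_L=r_*1_L$.

The function $h$ is a sum of indicator functions of bisections $V_p\cdots V_1$, where $r(V_i)=s(V_{i+1})$ and each $V_i$ lies in $L$ or in $\ker c$. Telescoping gives $f\in C_c(L,\NN)$ with $qa+\partial f\equiv r_*h$. Choose $n\ge1$ with $f\le qn$, and for $0\le j\le n$ put
\[f_j=\lfloor jf/qn\rfloor,\qquad x_j=a+2w+\partial f_j.\]
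Since $0\le jf-qnf_j\le qn1_L$, we have $|j\partial f-qn\,\partial f_j|\le qnw$ pointwise. Also
\[qna+j\partial f\equiv(n-j)qa+j\,r_*h\ge0.\]
Hence $qnx_j\succeq qnw$ for all $j$, and $qnx_n\preceq qn(1_E+3w)$. By unperforation, $x_j\succeq w$ and $x_n\preceq1_E+3w$.

The function $g=f_{j+1}-f_j$ satisfies $0\le g\le1_L$, so $s_*g\le w\preceq x_j$. Therefore
\[\langle x_j\rangle=\langle x_j-s_*g\rangle+[s_*g]=\langle x_j-s_*g\rangle+[r_*g]=\langle x_{j+1}\rangle.\]
We conclude that $[a]\le\langle x_0\rangle=\langle x_n\rangle\le[E]+3[w]$.
\end{proof}

\begin{prop}\label{pro comparison}
Suppose that $X=\G^{(0)}$ is compact and that $\G$ is generated by a compact set. Let $b\in\Typ(\G)$ satisfy $\sat(b)=X$. Then there is $\eps>0$ such that $a\le b$ whenever $\|a\|<\eps$.
\end{prop}
\begin{proof}
We first treat $b=[X]$. Let $K\supseteq X$ be a symmetric compact open generating set, with $|c|_\infty\le\rho$ on $K$. Take $\ell$ so large that $N:=1+6\cdot4^k\ell$ satisfies $(4N+1)\rho<2^\ell$. Choose an integer $m\ge N$ with $|K^{2N}x|\le m$ for all $x$. Let $a\in C_c(X,\NN)$ satisfy $\|[a]\|<1/m$. We show that $[a]\le[X]$.

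The affine space $1-ma+\partial C_c(\G,\mathbb R)$ contains a strictly positive function. Otherwise the Hahn--Banach theorem would separate it from the open cone of such functions, and give $\mu\in\mathcal M(\G)$ with $\mu(1-ma)\le0$. Passing to rational coefficients and clearing denominators, we find an integer $t\ge1$ with $t-tma+\partial g\ge1$ for some $g\in C_c(\G,\ZZ)$. So $tm[a]+z\le(t-1)[X]+z$ for some $z\in\Typ(\G)$. Choose $j\geq 1$ with $z\le j[X]$ and iterate this inequality $j$ times. With $n=jt$ we get $nm[a]\le n[X]$. Thus there is $h\in C_c(\G,\NN)$ with
\[s_*h=nma,\qquad r_*h\le n.\]

Choose $p$ with $\supp h\subseteq K^p$, and put $O=K^p\cdot\supp a$. Then $\supp h$ lies in the subgroupoid generated by $K|_O$. Every orbit meeting $O$ has more than $m$ points, since otherwise its normalised counting measure would give $\|[a]\|\ge1/m$. As $K$ generates $\G$, it follows that $|K^N\cdot x|\ge N$ for $x\in O$. Lemma \ref{lem clusters} gives a clopen set $E$ with $N[E]\le[X]$ and $O\subseteq K^{2N}\cdot E$.

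Choose a continuous map $\tau:O\to K^{2N}$ with $s(\tau(x))=x$ and $r(\tau(x))\in E$. Then
\begin{equation}\label{eq retraction}
\pi(\gamma):=\tau(r(\gamma))\,\gamma\,\tau(s(\gamma))^{-1}
\end{equation}
is a groupoid homomorphism $\G|_O\to\G|_E$ and a local homeomorphism. On units it is at most $m$-to-one. The degrees in $\pi(K|_O)$ have norm at most $(4N+1)\rho$. Apply Lemma \ref{lem generators} to $\pi(K|_O)$ in $\G|_E$, obtaining a set $L_0$. Let $\G'$ be the subgroupoid generated by $L=L_0\cup L_0^{-1}$ and $(\ker c)|_E$. The function $\pi_*h$ is supported in $\G'$, and
\[s_*\pi_*h=nm\,\pi_*a,\qquad r_*\pi_*h\le nm1_E.\]
Applying Lemma \ref{lem rounding} to $\G'$ and mapping to $\Typ(\G)$, we get
\[[a]=[\pi_*a]\le[E]+6[s_*1_{L_0}]\le N[E]\le[X].\]

For general $b$, after decreasing $b$ we may assume that $b=[Y]$ for a clopen set $Y$ meeting every orbit. Formula \eqref{eq retraction}, with $\tau:X\to\G$ taking ranges in $Y$ and equal to the identity on $Y$, shows that $\G|_Y$ is compactly generated. We have $\Typ(\G|_Y)=\Typ(\G)$, and $[X]\le q[Y]$ for some $q$. Each $\nu\in\mathcal M(\G|_Y)$ gives an additive function on $\Typ(\G)$, and hence an invariant measure on $X$ of mass at most $q$. So $\nu(a)\le q\|a\|$, and the first case applies to $\G|_Y$.
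\end{proof}

\section{Straightening a split embedding}\label{sec straightening}

In this section $\G$ is AF-by-$\ZZ^k$, the unit space $X$ is compact, and $A=A_R(\G)$.

\subsection{F{\o}lner sets and almost invariant neighbourhoods}

The first lemma is a form of the F{\o}lner property of amenable equivalence relations \cite{CFW}. Its proof uses the customary level set argument.

\begin{lem}\label{lem Folner}
Let $L\supseteq X$ be compact and open, let $\eps>0$, and let $W\subseteq X$ be closed, with $\mu(W)>0$ for some $\mu\in\mathcal M(\G)$. Then there is a nonempty finite set $B\subseteq W$, contained in one orbit, such that $|W\cap L\cdot B|\le(1+\eps)|B|$.
\end{lem}
\begin{proof}
Let $\Delta$ bound the numbers $|Lx|$. Choose a cube $F\subseteq\ZZ^k$ so large that $F'=\{n\in F:n+c(L)\not\subseteq F\}$ satisfies $\Delta|F'|\le\eps|F|$. By Lemma \ref{lem skew}, the arrows $(\gamma,n)$ with $\gamma\in L$ and $n,n+c(\gamma)\in F$ lie in a compact open subgroupoid of $\overline\G$ with unit space $X\times F$. This is a finite equivalence relation, and it preserves the product of $\mu$ with counting measure. Integrating over a fundamental domain, we find a class whose intersection $\Xi$ with $W\times F$ is nonempty and satisfies $\Delta|\Xi\cap(W\times F')|\le\eps|\Xi|$.

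Let $\xi(y)$ and $\xi'(y)$ count the points of $\Xi$ in $\{y\}\times F$ and in $\{y\}\times F'$. If $\gamma\in L|_W$, translation by $c(\gamma)$ shows that $\xi(r(\gamma))\ge\xi(s(\gamma))-\xi'(s(\gamma))$. Put $B_i=\{y:\xi(y)\ge i\}$ for $i\ge1$. An arrow $\gamma\in L|_W$ leads out of $B_i$ for at most $\xi'(s(\gamma))$ values of $i$. Hence
\[\sum_i|(W\cap L\cdot B_i)\setminus B_i|\le\Delta\sum_y\xi'(y)\le\eps|\Xi|=\eps\sum_i|B_i|,\]
and one of the nonempty sets $B_i$ will do.
\end{proof}

To handle isotropy we use the following observation.
\begin{itemize}
\item[$(*)$] Let $U$ and $U'$ be bisections of the same constant degree, whose sources contain a compact set $Z$. If $U\cdot z=U'\cdot z$ for all $z\in Z$, then $UY=U'Y$ for every small enough neighbourhood $Y$ of $Z$.
\end{itemize}
Indeed, $Uz=U'z$ for $z\in Z$ because $\ker c$ is principal, and $s(U\cap U')$ is open.

Suppose that $H\le\ZZ^k$ and that for each $h\in H$ we have a bisection $\Theta^h$ of degree $h$ with $\Theta^h\cdot z=z$ for all $z\in Z$. By $(*)$, $\Theta^h\Theta^{h'}$ and $\Theta^{h+h'}$ agree near $Z$. For a finite set $F\subseteq H$ and a small neighbourhood $Y$ of $Z$, we write
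\[F\cdot Y:=\bigcup_{f\in F}\Theta^f\cdot Y.\]
This set lies in any prescribed neighbourhood of $Z$ once $Y$ is small enough.

\begin{lem}\label{lem neighbourhoods}
In this situation, for every finite $F\subseteq H$ and every $\eps>0$, there are arbitrarily small clopen neighbourhoods $Y$ of $Z$ with $\mu(F\cdot Y)\le(1+\eps)\mu(Y)$ for all $\mu\in\mathcal M(\G)$.
\end{lem}
\begin{proof}
Fix a basis $h_1,\dots,h_d$ of $H$, with word length $|\cdot|$, and an integer $n>\eps^{-1}\sum_{f\in F}|f|$. Let $Q=\{\sum n_ih_i:0\le n_i<n\}$ and $Y=Q\cdot O$. Here $O$ is any clopen neighbourhood of $Z$ small enough for the finitely many identities $\Theta^h\Theta^{h'}O=\Theta^{h+h'}O$ used below.

Fix $i$, let $Q'$ be the face $n_i=0$ of $Q$, and put $Y_j=(Q'+jh_i)\cdot O$ for $0\le j\le n$. Since $\Theta^{h_i}$ carries $Y_j$ onto $Y_{j+1}$, the numbers $\alpha_j=\mu(Y_j\setminus\bigcup_{j'<j}Y_{j'})$ are nonincreasing. Therefore
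\[\mu(\Theta^{h_i}\cdot Y\setminus Y)=\alpha_n\le\frac{\alpha_0+\dots+\alpha_{n-1}}n=\frac{\mu(Y)}n.\]
By invariance, the same bound holds for $-h_i$. The triangle inequality gives $\mu(\Theta^f\cdot Y\setminus Y)\le|f|\mu(Y)/n$ for $f\in F$. Now sum over $F$.
\end{proof}

\subsection{The straightening construction}

\begin{prop}\label{pro straightening}
Let $D,E,S\subseteq X$ be clopen, where $D\cap S=\emptyset$ and $S$ meets every orbit in at least $k+2$ points. Put $T=D\cup S$. Let $u\in1_DA1_E$ and $v\in A$ satisfy $vu=1_E$, and let $0<\eps<1$.

$(i)$ There are a clopen set $E'\subseteq E$ with $\|[E\setminus E']\|\le3\eps$, an invertible element $g$ of $1_TA1_T$, and a bisection $V$ with source $E'$, such that $gu1_{E'}=1_V$.

$(ii)$ If $E\subseteq D$ and $u$ is the indicator function of a bisection, then we can take $g$ to be the indicator function of a bisection, and $V=E'$.
\end{prop}
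\begin{proof}
Choose a symmetric compact open set $K\supseteq X\cup\supp u$ with $|S\cap K\cdot x|\ge k+2$ for all $x$. Partition $L:=K^2$ into finitely many bisections $L_a$, on each of which $c$, $u$ and $1_K$ are constant. Let $u_a$ be the value of $u$ on $L_a$.

\smallskip
\emph{Step 1: frames.} A \emph{frame} consists of the following data.
\begin{itemize}
\item Integers $1\le p\le q$, and a set $I$ with $\{1,\dots,p\}\subseteq I\subseteq\{1,\dots,q\}$ and $|I|\le(1+\eps)p$.
\item Bisections $U_1,\dots,U_q$, each of constant degree, with a common source $O$ and disjoint ranges. Each range is either contained in or disjoint from each of $D$, $E$, $S$ and the sets $s(L_a)$.
\item A map $(a,i)\mapsto j(a,i)$ from $\Pi:=\{(a,i):i\le p,\ r(U_i)\subseteq s(L_a)\}$ to $\{1,\dots,q\}$.
\end{itemize}
There are countably many frames. Given a frame and $W\subseteq X$, let $Z(W)$ be the set of $z\in O$ such that
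\[L_aU_i\cdot z=U_{j(a,i)}\cdot z\ \text{ for all }(a,i)\in\Pi,\qquad\text{and}\qquad\{j:U_j\cdot z\in W\}=I.\]
It is compact when $W$ is clopen.

If $B\subseteq W$ is as in Lemma \ref{lem Folner}, then $Z(W)\ne\emptyset$ for some frame. To see this, fix $z\in B$ and list $L\cdot B$, beginning with the $p$ points of $B$. Choose arrows from $z$ to these points, and take for the $U_j$ small bisections around these arrows.

\smallskip
\emph{Step 2: the local construction.} Fix a frame and a clopen set $W$ with $Z:=Z(W)\neq\emptyset$. We construct clopen sets $C'\subseteq C\subseteq W$ and an invertible $g\in1_TA1_T$ such that:
\begin{itemize}
\item[(a)] $U_1\cdot Z\subseteq C'$;
\item[(b)] $\mu(W\cap L\cdot C)\le(1+\eps)^2\mu(C')$ for all $\mu\in\mathcal M(\G)$;
\item[(c)] $g-1_T$ is supported in $\G|_{K\cdot C}$;
\item[(d)] $gu1_{E\cap C'}$ is the indicator function of a bisection with source $E\cap C'$ and range in $K\cdot C$.
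\end{itemize}

For $(a,i)\in\Pi$, the bisection $U_{j(a,i)}^{-1}L_aU_i$ fixes $Z$ pointwise. Let $h(a,i)$ be its degree, and let $H\le\ZZ^k$ be generated by these degrees. Products of these bisections and their inverses give, for each $h\in H$, a bisection $\Theta^h$ of degree $h$ fixing $Z$ pointwise. We take $\Theta^0=X$. By $(*)$, each of the identities
\begin{equation}\label{eq germs}
L_aU_i=U_{j(a,i)}\Theta^{h(a,i)},\qquad\Theta^h\Theta^{h'}=\Theta^{h+h'}
\end{equation}
holds over some neighbourhood of $Z$. Put
\[I_E=\{i\le p:r(U_i)\subseteq E\},\qquad J=\{j(a,i):(a,i)\in\Pi,\ L_a\subseteq K,\ r(U_{j(a,i)})\subseteq T\}.\]
If $(a,i)\in\Pi$ and $u_a\ne0$, then $L_a\subseteq K$ and $r(U_{j(a,i)})\subseteq D$. So we can define a $J\times I_E$ matrix $M$ over $R[H]$ by
\[Me_i=\sum_{a:\,(a,i)\in\Pi}u_a\,t^{h(a,i)}e_{j(a,i)}.\]
Its rows with $r(U_j)\subseteq S$ vanish, and by the choice of $K$ there are at least $k+2$ of them.

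The matrix $M$ is left invertible. Indeed, fix $z\in Z$ and embed $H$ in $\G^z_z$ by $h\mapsto\Theta^hz$. The elements $\delta_{U_jz}$ are part of a basis of the right $R[H]$-module $R[\G_z]$. For $i\in I_E$ we have $u\delta_{U_iz}=\sum_j\delta_{U_jz}M_{ji}$ and $vu\delta_{U_iz}=\delta_{U_iz}$, and the action of $v$ is $R[H]$-linear.

By Lemma \ref{lem columns} there are matrices $G_1,\dots,G_n$ of the form $1+\lambda t^he_{jj'}$ and an injection $\pi:I_E\to J$ such that the matrices $M_\nu=G_\nu\cdots G_1M$ satisfy $M_ne_i=e_{\pi(i)}$. Let $F_1\subseteq H$ be a finite symmetric set containing $0$, all the $h(a,i)$, and all exponents occurring in the $G_\nu$ and in $M_0=M,M_1,\dots,M_n$. Let $F_d$ be the $d$-fold sum $F_1+\dots+F_1$.

By Lemma \ref{lem neighbourhoods}, choose a clopen neighbourhood $Y$ of $Z$ with $\mu(F_4\cdot Y)\le(1+\eps)\mu(Y)$ for all $\mu$. We take it so small that the identities \eqref{eq germs} with $h,h'\in F_4$ hold over $F_4\cdot Y$, and that every $y\in F_4\cdot Y$ lies in $O$ and satisfies $\{j:U_j\cdot y\in W\}=I$. Define
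\[C'=\bigsqcup_{i\le p}U_i\cdot Y,\qquad C=\bigsqcup_{i\le p}U_i\cdot(F_3\cdot Y).\]
Then (a) is clear. By \eqref{eq germs}, $W\cap L\cdot C\subseteq\bigcup_{j\in I}U_j\cdot(F_4\cdot Y)$. Since $\mu(C')=p\mu(Y)$, this gives (b). Also, by \eqref{eq germs} and the definition of $J$,
\begin{equation}\label{eq inside}
U_j\cdot(F_2\cdot Y)\subseteq T\cap K\cdot C\qquad(j\in J).
\end{equation}

For $G_\nu=1+\lambda t^he_{jj'}$, put
\[V_\nu=U_j\,\Theta^h\,(F_1\cdot Y)\,U_{j'}^{-1},\qquad g_\nu=1_T+\lambda1_{V_\nu}.\]
The source and range of $V_\nu$ are disjoint, so $g_\nu$ is invertible in $1_TA1_T$. By \eqref{eq inside}, the product $g=g_n\cdots g_1$ satisfies (c).

To a column $\xi=\sum\lambda_{j,f}t^fe_j$ with exponents in $F_2$, associate the element
\[\widehat\xi=\sum\lambda_{j,f}1_{U_j\Theta^fY}\in A.\]
By \eqref{eq germs}, $u1_{U_iY}=\widehat{Me_i}$ for $i\in I_E$. For $f\in F_1$, the product $1_{V_\nu}1_{U_l\Theta^fY}$ equals $1_{U_j\Theta^{h+f}Y}$ if $l=j'$, and is zero otherwise. Hence $g_\nu\widehat{M_{\nu-1}e_i}=\widehat{M_\nu e_i}$, and so $gu1_{U_iY}=1_{U_{\pi(i)}Y}$. Multiplying on the right by $1_{YU_i^{-1}}$ and summing over $i\in I_E$, we see that $gu1_{E\cap C'}$ is the indicator function of $\bigsqcup_{i\in I_E}U_{\pi(i)}YU_i^{-1}$. This proves (d).

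In case $(ii)$ we modify the construction as follows. Now $I_E\subseteq J$, and the columns of $M$ have the form $t^fe_j$ with distinct indices $j$. In place of elementary matrices we use \emph{twisted transpositions}
\[e_{j'}\mapsto t^he_j,\qquad e_j\mapsto t^{-h}e_{j'}\qquad(j\ne j'),\]
which fix the other basis vectors. We move the columns one at a time, the $i$-th to $e_i$. One transposition suffices if that column is not in row $i$. Otherwise we first move it to a row outside $I_E$, such as one with $r(U_j)\subseteq S$. The columns already treated are not disturbed. Choose $F_1$, $Y$ and $V_\nu$ as before, and put
\[g_\nu=1_T-1_{s(V_\nu)}-1_{r(V_\nu)}+1_{V_\nu}+1_{V_\nu^{-1}}.\]
Again $g_\nu\widehat{M_{\nu-1}e_i}=\widehat{M_\nu e_i}$. The only new case is a column $t^fe_j$. There $f-h$ is an exponent of $M_\nu$, so it lies in $F_1$, and hence $U_j\Theta^f\cdot Y\subseteq r(V_\nu)$. Thus $g$ is the indicator function of a bisection, and $gu1_{E\cap C'}=1_{E\cap C'}$.

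\smallskip
\emph{Step 3: exhaustion.} List the frames in a sequence in which each occurs infinitely often, and put $W_0=X$. At stage $n$, apply Step 2 to the $n$-th frame and $W_{n-1}$, obtaining $C'_n$, $C_n$ and $g^{(n)}$. If $Z(W_{n-1})=\emptyset$, take instead $C_n'=C_n=\emptyset$ and $g^{(n)}=1_T$. Put
\[W_n=W_{n-1}\setminus L\cdot C_n.\]
Since $L=K^2$ and $K$ is symmetric, the sets $K\cdot C_n$ are pairwise disjoint.

The closed set $W=\bigcap W_n$ is null for every $\mu\in\mathcal M(\G)$. Otherwise Lemma \ref{lem Folner} and Step 1 give a frame and a point $z\in Z(W)$. Only finitely many points $U_j\cdot z$ are involved, so $z\in Z(W_n)$ for all large $n$. By (a), the point $U_1\cdot z$ is then removed at some stage. This contradicts $U_1\cdot z\in W$.

The continuous functions $\mu\mapsto\mu(W_n)$ therefore decrease to zero on the compact set $\mathcal M(\G)$. By Dini's theorem, $\|[W_n]\|\le\eps$ for some $n$. Put $C'=\bigsqcup_{i\le n}C_i'$. By (b), $1-\eps\le(1+\eps)^2\mu(C')$, and so $\mu(X\setminus C')\le3\eps$, for all $\mu$. Take $E'=E\cap C'$ and $g=g^{(1)}\cdots g^{(n)}$. By (c) and the disjointness of the sets $K\cdot C_i$,
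\[gu1_{E'}=\sum_{i\le n}g^{(i)}u1_{E\cap C_i'}.\]
By (d), this has the required form.
\end{proof}

\section{The monoid of projective modules}\label{sec V}

Let $\G$ be any AF-by-$\ZZ^k$ groupoid. We replace $\G$ by $\G^s$, write $A=A_R(\G)$, and put
\[m:=k+3.\]

\subsection{Cancellation}

We first show that a number of copies depending only on $k$ is enough for stabilisation.

\begin{prop}\label{pro bounded}
Let $e\in\Typ(\G)$.

$(i)$ If $P\in\V(A)$ and $P\propto\iota(e)$, then $P+\iota(me)$ lies in the image of $\iota$.

$(ii)$ If $a+ne=b+ne$ in $\Typ(\G)$ for some $n$, then $a+me=b+me$.
\end{prop}
\begin{proof}
$(i)$ Apply Proposition \ref{pro K0} to the restriction of $\G$ to a set of type $e$. It gives $P+\iota(d)+Q=\iota(d')+Q$, with $d,d'\propto e$ and $Q\propto\iota(e)$. Adding a complement of $Q$ in a multiple of $\iota(e)$, we obtain compact open sets $D$ and $E$ with
\[P+\iota[E]=\iota[D],\qquad[D],[E]\propto e.\]
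So there are $u\in1_DA1_E$ and $v\in1_EA1_D$ with $vu=1_E$ and $[1_D-uv]=P$.

Choose $S=S_1\sqcup\dots\sqcup S_{k+2}$ disjoint from $D\cup E$, with $[S_i]=e$ for all $i$. Put $T=D\cup S$ and $X=T\cup E$. By compactness there is a compactly generated open subgroupoid $\G'$ with unit space $X$, which contains the supports of $u$ and $v$, and in which each $S_i$ meets every orbit. Apply Proposition \ref{pro comparison} to $\G'$ and $[S_1]$, and then Proposition \ref{pro straightening} to $\G'$ with a small enough $\eps$. We obtain $E'$, $g$ and $V$ with
\[gu1_{E'}=1_V,\qquad[E\setminus E']\le e.\]
The idempotent $q=u1_{E'}v$ satisfies $gqA=1_VA=1_{r(V)}A$. Hence $1_TA/qA\cong1_TA/1_{r(V)}A$. Since $1_T-q$ is the orthogonal sum of $1_D-uv$, $1_S$ and $u1_{E\setminus E'}v$, this says that
\[P+\iota\big((k+2)e+[E\setminus E']\big)=\iota[T\setminus r(V)].\]
Now add a complement of $[E\setminus E']$ in $e$.

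$(ii)$ By refinement, $a=z+a'$, $b=z+b'$ and $a'+z'=ne=b'+z'$. Then $a'+ne=b'+ne$, so we may assume that $a,b\le ne$. Choose compact open sets $E\subseteq D$ with $[E]=ne$ and $[D\setminus E]=b$. Since $[D]=a+ne$, there is a bisection $U$ with source $E$ and range in $D$, such that $[D\setminus r(U)]=a$.

Argue as in $(i)$ with $u=1_U$ and $v=1_{U^{-1}}$, using Proposition \ref{pro straightening}$(ii)$. We obtain $E'\subseteq E$ with $[E\setminus E']\le e$, and a bisection with source and range $T$ which carries $U\cdot E'$ onto $E'$. It also matches the complements of these two sets in $T$, so
\[a+(k+2)e+[E\setminus E']=b+(k+2)e+[E\setminus E'].\]
The assertion follows.
\end{proof}

\begin{prop}\label{pro separative}
The monoid $\Typ(\G)$ is separative: if $a+z=b+z$, with $z\propto a$ and $z\propto b$, then $a=b$.
\end{prop}
\begin{proof}
Two applications of Lemma \ref{lem meet} give $d\le a,b$ with $z\propto d$. Then $a+nd=b+nd$ for some $n$. Cancelling one copy of $d$ at a time, we reduce to the case
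\[a+d=b+d,\qquad d\le a,\quad d\le b.\]
Let $O$ be the open set formed by the orbits $\omega$ with $|d|_\omega\ge m$.

We claim that if $|x|_\omega\le\min(n,|y|_\omega)$ for all orbits $\omega$ outside $O$, then $x\le y+w$ for some $w$ with $\sat(w)\subseteq O$. For $n=0$ take $w=x$. For $n\ge1$, represent $x$ by a compact open set $Y$. The compact set $Y\setminus O$ lies in the open set $\sat(y)$, so $x=x'+w'$ with $x'\propto y$ and $\sat(w')\subseteq O$. By Lemma \ref{lem meet}, $x'=d'+x_1$ and $y=d'+y_1$, with $\sat(d')=\sat(x')$. The pair $x_1,y_1$ satisfies the hypothesis with $n-1$ in place of $n$, and the claim follows by induction.

Now refine the equation $a+d=b+d$:
\[a=z_{11}+z_{12},\qquad b=z_{11}+z_{21},\qquad d=z_{21}+z_{22}=z_{12}+z_{22}.\]
On an orbit $\omega$ outside $O$, the count $|z_{12}|_\omega$ is finite and $|d|_\omega\le|a|_\omega$. Hence $|z_{22}|_\omega\le\min(m,|z_{11}|_\omega)$. By the claim, $z_{11}+w=z_{22}+y$ for some $y$ and some $w$ with $\sat(w)\subseteq O$. Therefore
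\[a+w=d+y=b+w.\]

Let $X$ be a set of type $d$. Since $w\propto d$, we can represent $w$ by a function supported in a compact subset of $X\cap O$. By compactness, Lemma \ref{lem clusters} applies to that subset in $\G|_X$, with $N=m$. It gives $e$ with $me\le d$ and $w\propto e$. Write $a=a'+me$ and $b=b'+me$. Then $a'+ne=b'+ne$ for large $n$, and Proposition \ref{pro bounded}$(ii)$ gives $a=b$.
\end{proof}

\subsection{Full summands and the main theorem}

\begin{prop}\label{pro summand}
For every $P\in\V(A)$ there is $b\in\Typ(\G)$ with $\iota(b)\le P\propto\iota(b)$.
\end{prop}
\begin{proof}
Let $P=[p]$ with $p\in A$, and let $X=s(\supp p)$. Then $p=p1_X$, so $P\le\iota[X]$.

Let $x\in X$ and $H=\G^x_x$. The right $R[H]$-module $pR[\G_x]$ is a nonzero direct summand of a free module, so it is free by (L1). Hence there are $\xi\in pR[\G_x]$ and an $R[H]$-linear map $\varphi:R[\G_x]\to R[H]$ with $\varphi(\xi)=1$. Write $\xi=\sum_i\delta_{\gamma_i}\xi_i$, where the $\gamma_i$ have distinct ranges and $\xi_i\in R[H]$. The restrictions of an element of $A$ to finitely many source fibres can be prescribed to be any finitely supported functions. So there are $u,w\in A$ with
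\[u\delta_x=\xi,\qquad w\delta_{\gamma_i}=\delta_x\varphi(\delta_{\gamma_i})\ \text{ for all }i.\]
Then $wpu\delta_x=w\xi=\delta_x$. Since $wpu$ is locally constant with compact support, $wpu1_Y=1_Y$ for some compact open neighbourhood $Y$ of $x$. Thus $\iota[Y]\le P$.

Cover $X$ by such sets $Y_1,\dots,Y_n$. Starting from $b_0=0$, we construct types $b_i$ with $\iota(b_i)\le P$ and $Y_1\cup\dots\cup Y_i\subseteq\sat(b_i)$. Write $p$ as an orthogonal sum of idempotents $p'+p''$, with $[p']=\iota(b_{i-1})$. For suitable $u$ and $w$ we have $1_{Y_i}=wp'u+wp''u$. The element $p'$ annihilates $R[\G_x]$ for $x\notin\sat(b_{i-1})$, so the compact open set $Y'=s(\supp(wp'u))$ lies in $\sat(b_{i-1})$. Moreover,
\[1_{Y_i\setminus Y'}=wp''u1_{Y_i\setminus Y'},\]
so $\iota[Y_i\setminus Y']\le[p'']$. Put $b_i=b_{i-1}+[Y_i\setminus Y']$. Finally $b=b_n$ satisfies $[X]\propto b$, by \eqref{eq support}.
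\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
Let $P_0\in\V(A)$. Applying Proposition \ref{pro summand} repeatedly, write
\[P_{i-1}=\iota(b_i)+P_i,\qquad P_{i-1}\propto\iota(b_i)\qquad(1\le i\le m).\]
By \eqref{eq support}, $b_m\propto b_i$ for all $i$. Repeated use of Lemma \ref{lem meet} gives $e$ with $\sat(e)=\sat(b_m)$ and $e\le b_i$ for all $i$. Then $P_m\propto\iota(e)$, and $P_0=\iota(b)+\iota(me)+P_m$ for some type $b$. By Proposition \ref{pro bounded}$(i)$, $P_0$ lies in the image of $\iota$.

Now suppose that $\iota(a)=\iota(b)$. By \eqref{eq support}, $a\propto b\propto a$. Apply Proposition \ref{pro K0} to the restriction of $\G$ to a set of type $a$. It gives $a+z=b+z$ for some $z\propto a$. By Proposition \ref{pro separative}, $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th KP}]
Combine Theorem \ref{th main} with Lemma \ref{lem path groupoid}.
\end{proof}

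\section{Consequences for Kumjian--Pask algebras and crossed products}\label{sec consequences}

Recall that the talented monoid $T_\Lambda$ has generators $v(\mathbf n)$, for $v\in\Lambda^0$ and $\mathbf n\in\ZZ^k$, and relations $v(\mathbf n)=\sum_{\lambda\in v\Lambda^{\mathbf m}}s(\lambda)(\mathbf n+\mathbf m)$. The group $\ZZ^k$ acts by translating $\mathbf n$.

\begin{cor}\label{cor KP}
Let $\Lambda$ and $\Omega$ be row-finite higher-rank graphs without sources, where $\Lambda$ has rank $k$.

$(i)$ $\V(\KP_R(\Lambda))$ is a separative refinement monoid. It depends neither on $R$ nor on the factorization rules of $\Lambda$.

$(ii)$ $\V(\KP_R(\Lambda))$ is the monoid of $\ZZ^k$-coinvariants of $T_\Lambda$.

$(iii)$ If $\KP_R(\Lambda)$ and $\KP_R(\Omega)$ are Morita equivalent as ungraded rings, then $M_\Lambda\cong M_\Omega$.

$(iv)$ $\V(\KP_R(\Lambda)\otimes_R\KP_R(\Omega))\cong\V(\KP_R(\Lambda))\otimes\V(\KP_R(\Omega))$.
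\end{cor}
\begin{proof}
Part $(i)$ follows from Theorem \ref{th KP}, Lemma \ref{lem path groupoid} and Proposition \ref{pro separative}, since the relations of $M_\Lambda$ involve only the vertex matrices. Imposing $v(\mathbf n)=v(0)$ on the presentation of $T_\Lambda$ gives that of $M_\Lambda$, which proves $(ii)$. Part $(iii)$ is the Morita invariance of $\V$. For $(iv)$, the tensor product algebra is $A_R(\G_\Lambda\times\G_\Omega)=\KP_R(\Lambda\times\Omega)$ by \cite{Rigby}. The monoids $M_{\Lambda\times\Omega}$ and $M_\Lambda\otimes M_\Omega$ have the same presentation.
\end{proof}

\begin{example}
Suppose that $\Lambda$ has one vertex and $n_i$ edges of colour $i$, and let $A=\KP_R(\Lambda)$. Then every finitely generated projective $A$-module is free. For $a,b\ge1$, we have $A^a\cong A^b$ if and only if $\gcd(n_1-1,\dots,n_k-1)$ divides $a-b$.
\end{example}

\begin{example}
Let $\ZZ^k$ act on a compact, metrisable, totally disconnected space $X$. By Theorem \ref{th main}, every idempotent matrix over $C_c(X,R)\rtimes\ZZ^k$ is equivalent to a diagonal matrix of indicator functions of clopen sets.

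Take for $X$ the dual of a countable abelian torsion group $N$ on which $\ZZ^k$ acts. It follows that every finitely generated projective module over $\mathbb C[N\rtimes\ZZ^k]$ is a direct sum of modules induced from characters of finite subgroups of $N$. The Farrell--Jones conjecture gives only the corresponding statement in $K_0$.
\end{example}

By a \emph{Bergman algebra} we mean an algebra obtained from a semisimple algebra over a field $\mathsf F$ by universally adjoining finitely many idempotent endomorphisms of, and isomorphisms between, nonzero finitely generated projective modules. Such algebras are hereditary \cite{Bergman}. The next result answers \cite[Problem 7.3]{HMPS2} in the unital case.

\begin{prop}\label{pro Bergman}
If $\Lambda^0$ is finite and nonempty, then $\KP_{\mathsf F}(\Lambda)$ has global dimension at least $k$. Consequently, it is a Bergman algebra if and only if $k=1$.
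\end{prop}
\begin{proof}
Since $\Lambda^0$ is finite and there are no sources, there is a closed path $\lambda$ of degree $\mathbf n=(n,\dots,n)$ for some $n\ge1$. The set of infinite paths fixed by $\sigma^{\mathbf n}$ is finite, contains $x=\lambda\lambda\cdots$, and is permuted by each shift. So the isotropy group $H$ of $x$ has finite index in $\ZZ^k$.

For a left module $M$ over $A=A_{\mathsf F}(\G_\Lambda)$, let $M_x=\varinjlim 1_YM$. The limit is taken over the clopen neighbourhoods $Y$ of $x$, with connecting maps given by multiplication by the idempotents $1_Y$. This is an exact functor to $\mathsf F[H]$-modules, and it preserves direct sums. It sends $A$ to the free $\mathsf F[H]$-module $\mathsf F[r^{-1}(x)]$, so it preserves projectives. It sends the permutation module on the orbit of $x$ to the trivial module $\mathsf F$, which has projective dimension $k$ over $\mathsf F[H]$. This proves the bound, and so $A$ is not hereditary when $k\ge2$. For $k=1$, $A$ is a Bergman algebra by \cite{AMP}.
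\end{proof}

\section{Further directions}\label{sec future}

Theorem \ref{th KP} is purely algebraic. Its $C^*$-analogue fails for $C^*(\NN^2)=C(\mathbb T^2)$, because the torus carries nontrivial line bundles. Some restriction on isotropy is also needed in Theorem \ref{th main}, since group algebras of nonabelian poly-$\ZZ$ groups have stably free modules which are not free (see \cite{Stafford}). The cocycle, on the other hand, may be only a convenience of the proof.

\begin{prob}
Let $\G$ be an amenable ample groupoid with torsion-free abelian isotropy groups. Is $\iota:\Typ(\G)\to\V(A_{\mathsf F}(\G))$ an isomorphism?
\end{prob}

There are $k$-graph monoids which are not monoids of directed graphs \cite{HMPS1}, and Theorem \ref{th KP} realises $M_\Lambda$ by an explicit algebra whenever $\Lambda$ has no sources. This makes the range of the invariant worth determining.

\begin{prob}
Which countable separative refinement monoids have the form $M_\Lambda$ for a row-finite higher-rank graph $\Lambda$ without sources?
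\end{prob}

Finally, the proof of Proposition \ref{pro Bergman} uses a periodic path, and such a path need not exist when $\Lambda^0$ is infinite. We leave open which of these $k$-graphs have hereditary Kumjian--Pask algebras.

\end{document}
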